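\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title{\textbf{Occupation times of refracted L\'evy processes via hysteresis.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A refracted L\'evy process solves
\[
\ud U_t=\ud X_t-\delta\ind_{\{U_t>b\}}\ud t,
\]
where $X$ is a spectrally negative L\'evy process. Kyprianou, Pardo and P\'erez \cite{KPP} computed the Laplace transform of the time that $U$ spends below $b$ before leaving an interval. We give a short proof of their identity, with one necessary correction to its statement. If the drift is switched off at $b$ and switched back on only at $b+\ep$, the resulting process stays within $\ep$ of $U$ at all times, and the identity is the limit of its renewal equation. The argument covers bounded variation, unbounded variation and a Gaussian component at once, and it uses no fluctuation theory for $U$.
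\end{abstract}

\section{Introduction and main result.}

Let $X=(X_t,t\ge0)$ be a L\'evy process with no positive jumps whose paths are not monotone. We write $\p_x$ and $\e_x$ when $X_0=x$, and drop the subscript when $x=0$. The Laplace exponent of $X$ is
\[
\psi(\lambda)=\log\e\big[\ee^{\lambda X_1}\big]=\gamma\lambda+\frac{\sigma^2}{2}\lambda^2+\int_{(-\infty,0)}\big(\ee^{\lambda x}-1-\lambda x\ind_{\{x>-1\}}\big)\Pi(\ud x),\qquad\lambda\ge0,
\]
where $\int(1\wedge x^2)\Pi(\ud x)<\infty$. Fix $b\in\R$ and $\delta\ge0$, and suppose that
\[
\textbf{(H)}\qquad \delta<\gamma-\int_{(-1,0)}x\,\Pi(\ud x)\quad\text{when $X$ has bounded variation.}
\]
Then $Y_t=X_t-\delta t$ is a process of the same kind as $X$, with the same $\sigma$ and $\Pi$. The refracted L\'evy process, constructed by Kyprianou and Loeffen \cite{KL}, is the solution of
\begin{equation}\label{SDE}
U_t=X_t-\delta\int_0^t\ind_{\{U_s>b\}}\ud s,\qquad t\ge0.
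\end{equation}
In risk theory, $U$ is the surplus of an insurer who pays dividends at rate $\delta$ above the level $b$, and the time spent below $b$ governs ruin of Parisian type; see \cite{KPP,LRZ,R}. We study this time up to
\[
\rho=\rho_a^-\wedge\rho_c^+,\qquad \rho_a^-=\inf\{t\ge0:U_t<a\},\qquad \rho_c^+=\inf\{t\ge0:U_t>c\}.
\]

The answer involves scale functions. For $q\ge0$, let $\Phi(q)$ be the largest root of $\psi(\lambda)=q$. The function $W^{(q)}$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and has Laplace transform $1/(\psi(\lambda)-q)$ for $\lambda>\Phi(q)$. Put $Z^{(q)}(x)=1+q\int_0^xW^{(q)}(y)\ud y$ and $W=W^{(0)}$. The counterparts of $W$ and $\Phi$ for $Y$ are denoted by $\WW$ and $\varphi$. We write $\tau_x^+,\tau_x^-$ for the first passage times of $X$ strictly above and below $x$, and $\kappa_x^+,\kappa_x^-$ for those of $Y$. Jumps from $y>0$ to $z<0$ are described by the measure
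\[
\mu(\ud y,\ud z)=\Pi(\ud z-y)\,\ud y\qquad\text{on }(0,\infty)\times(-\infty,0).
\]

We use the following four textbook facts, for $X$ and for $Y$; see \cite[Chapter 8]{K} and \cite[Sections 2 and 3]{KKR}. Here and below, a term carrying the factor $\sigma^2$ is zero when $\sigma=0$.

\begin{itemize}
\item[(i)] \emph{Regularity.} The function $W^{(q)}$ has finite left and right derivatives at each $x>0$, and they agree if $\sigma\neq0$. With bounded variation, $W(0)>0$. With unbounded variation, $W(0)=0$ and $W'(0+)=2/\sigma^2\in(0,\infty]$. In every case, therefore,
\begin{equation}\label{zero}
\lim_{\ep\downarrow0}\frac{\ep}{\WW(\ep)}=\frac{\sigma^2}{2}\qquad\text{and}\qquad\sigma^2W(0)=0.
\end{equation}

\item[(ii)] \emph{Two-sided exit.} For $\alpha<\beta$ and $x\le\beta$,
\begin{align*}
\e_x\big[\ee^{-q\tau_\beta^+};\tau_\beta^+<\tau_\alpha^-\big]&=\frac{W^{(q)}(x-\alpha)}{W^{(q)}(\beta-\alpha)},\\
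\e_x\big[\ee^{-q\tau_\alpha^-};\tau_\alpha^-<\tau_\beta^+\big]&=Z^{(q)}(x-\alpha)-Z^{(q)}(\beta-\alpha)\frac{W^{(q)}(x-\alpha)}{W^{(q)}(\beta-\alpha)}.
\end{align*}

\item[(iii)] \emph{Potential density.} For $x,y\in[\alpha,\beta]$, the mean time that $X$, started at $x$, spends in $\ud y$ before leaving $[\alpha,\beta]$ is $r(x,y)\ud y$, where
\[
r(x,y)=\frac{W(x-\alpha)W(\beta-y)}{W(\beta-\alpha)}-W(x-y).
\]
When $\alpha=0$, the compensation formula gives
\[
\p_x\big(X_{\tau_0^-}\in\ud z,\ \tau_0^-<\tau_\beta^+\big)=\int_0^\beta r(x,y)\Pi(\ud z-y)\ud y,\qquad z<0.
\]

\item[(iv)] \emph{Ruin.} From $x>0$, the process $X$ never passes below $0$, creeps across $0$, or jumps across $0$. The respective probabilities are the three terms in
\[
1=\psi'(0+)^+W(x)+\frac{\sigma^2}{2}\big(W'(x)-\Phi(0)W(x)\big)+\int\big(\ee^{-\Phi(0)y}W(x)-W(x-y)\big)\ud\mu,
\]
and the last integrand is non-negative.
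\end{itemize}

We can now state the main theorem of \cite{KPP}, in corrected form.

\begin{theorem}\label{main}
For $\theta\ge0$ and $a<b<c$,
\begin{equation}\label{identity}
\e_b\bigg[\exp\bigg\{-\theta\int_0^{\rho}\ind_{\{U_s<b\}}\ud s\bigg\}\bigg]
=\frac{\displaystyle\frac1{\WW(c-b)}+\frac{\sigma^2}{2}\mathcal C+\int_0^\infty\!\!\int_{(-\infty,0)}\mathcal A(y,z)\Pi(\ud z-y)\ud y}
{\displaystyle(\psi'(0+)-\delta)^++\frac{\sigma^2}{2}\mathcal D+\int_0^\infty\!\!\int_{(-\infty,0)}\mathcal B(y,z)\Pi(\ud z-y)\ud y},
\end{equation}
where
\begin{align*}
\mathcal A(y,z)&=\frac{\WW(c-b-y)}{\WW(c-b)}\bigg(Z^{(\theta)}(z+b-a)-Z^{(\theta)}(b-a)\frac{W^{(\theta)}(z+b-a)}{W^{(\theta)}(b-a)}\bigg)\ind_{(0,c-b)}(y),\\
\mathcal B(y,z)&=\ee^{-\varphi(0)y}-\frac{\WW(c-b-y)}{\WW(c-b)}\frac{W^{(\theta)}(z+b-a)}{W^{(\theta)}(b-a)}\ind_{(a-b,0)}(z)\ind_{(0,c-b)}(y),\\
\mathcal C&=Z^{(\theta)}(b-a)\frac{W^{(\theta)\prime}(b-a)}{W^{(\theta)}(b-a)}-\theta W^{(\theta)}(b-a),\\
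\mathcal D&=\frac{\WW'(c-b)}{\WW(c-b)}+\frac{W^{(\theta)\prime}(b-a)}{W^{(\theta)}(b-a)}-\varphi(0).
\end{align*}
\end{theorem}

The correction concerns $\mathcal A$. In the arXiv version of \cite{KPP} it carries a further factor $\ind_{(a-b,0)}(z)$, which discards the paths that jump from above $b$ directly to below $a$. The two statements coincide if $\Pi(-\infty,a-b)=0$. Otherwise the factor makes the numerator strictly smaller, and it must be removed. For a direct check, take $X_t=X_0+2t-N_t$ with $N$ a Poisson process of rate one, $\delta=1$ and $c-a<1$. Then $U$ leaves $[a,c]$ no later than its first jump, so the left side of \eqref{identity} is $1$. Here $\psi'(0+)=\delta$, $\varphi(0)=0$ and $\WW(x)=\ee^x$ on $[0,1]$. The denominator equals $1$, and the numerator equals $\ee^{-(c-b)}+\int_0^{c-b}\ee^{-y}\ud y=1$. With the extra factor, the numerator would be $\ee^{-(c-b)}$.

The difficulty in Theorem \ref{main} is that, with unbounded variation, $U$ crosses $b$ infinitely often in an arbitrarily short time. The proof in \cite{KPP} therefore starts with bounded variation and then approximates the driving process twice, first to reach unbounded variation and then to reach a Gaussian component. This requires control of the scale functions of the approximating processes and of their derivatives. Renaud \cite{R} obtains more general identities from the exit formulae for $U$ in \cite{KL}, again by passing through bounded variation. Li and Zhou \cite{LZ} treat weighted occupation times by a Feynman--Kac argument. Their starting point is the resolvent of $U$, which \cite{KL} derives by the same kind of approximation. Both papers express their answers as convolutions of scale functions, so a further calculation is needed to reach \eqref{identity}. Another approach constructs refracted processes from an excursion measure; see Noba and Yano \cite{NY}, Noba \cite{N} and, with different killing rates on the two sides of $b$, Samanta and Watson \cite{SW}.

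Our proof keeps $X$ fixed. It is closest to the argument of Landriault, Renaud and Zhou \cite{LRZ} for $\delta=0$. They run a clock from each passage below $b$ until the next visit to $b+\ep$, write a renewal equation for it, and use (iv) in identifying the limit. We borrow all three ideas; a related $\ep$-perturbation appears in Dassios and Wu \cite{DW}. For $\delta>0$ their argument does not apply as it stands, because $U$ is not a L\'evy process on its way from $b$ to $b+\ep$. We remove this obstacle by making the drift switch together with the clock. Such two-level rules are known in queueing theory as hysteretic control; see Bekker \cite{Be}. The key point is that the change moves the whole path by at most $\ep$. This comes from the monotonicity of the drift, which is also the usual reason for pathwise uniqueness in \eqref{SDE}. About $U$ we use only that it solves \eqref{SDE}; even its Markov property is not needed.

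Section \ref{hyst} constructs the process with hysteresis and compares it with $U$. Section \ref{renew} derives its renewal equation and passes to the limit.

\section{Proof of Theorem \ref{main}: a process with hysteresis}\label{hyst}

By translation we may take $b=0$ and work under $\p$, so that $a<0<c$. Let $F$ denote the left side of \eqref{identity}. Throughout, $\ep$ tends to zero along $1,\frac12,\frac13,\dots$

We define a process $V=V^\ep$, with $V_0=\ep$, by alternating two kinds of stage, beginning with an upper one.
\begin{itemize}
\item In an \emph{upper stage}, $V$ follows the increments of $Y$ until it passes below $0$.
\item In a \emph{lower stage}, $V$ follows the increments of $X$ until it passes above $\ep$.
\end{itemize}
A stage may last forever. As there are no positive jumps, each upper stage starts exactly at $\ep$, and there $V$ begins afresh by the strong Markov property of $X$. These starting times form a possibly terminating renewal process with strictly positive gaps, so they do not accumulate. Let $J_t$ be $1$ in upper stages and $0$ in lower stages. Then
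\begin{equation}\label{V}
V_t=\ep+X_t-\delta\int_0^tJ_s\,\ud s,\qquad\qquad \ind_{\{V_t>\ep\}}\le J_t\le\ind_{\{V_t\ge0\}}.
\end{equation}

\begin{lemma}\label{sandwich}
Almost surely, $U_t\le V_t\le U_t+\ep$ for all $t\ge0$.
\end{lemma}

\begin{proof}
By \eqref{SDE} and \eqref{V},
\[
\Delta_t:=V_t-U_t=\ep+\delta\int_0^t\big(\ind_{\{U_s>0\}}-J_s\big)\ud s.
\]
If $\Delta_s>\ep$, then $U_s>0$ forces $V_s>\ep$ and hence $J_s=1$, so the integrand is at most $0$. If $\Delta_s<0$, then $J_s=1$ forces $V_s\ge0$ and hence $U_s>0$, so the integrand is at least $0$. Thus the continuous function $\Delta$ starts at $\ep$, cannot increase while above $\ep$, and cannot decrease while below $0$. It therefore remains in $[0,\ep]$.
\end{proof}

We replace the occupation time of $U$ by the time that $V$ spends in lower stages. Put
\[
T_\ep=\inf\{t\ge0:V_t\notin[a,c+\ep]\},\qquad L_\ep=\int_0^{T_\ep}(1-J_t)\,\ud t,\qquad F_\ep=\e\big[\ee^{-\theta L_\ep}\big].
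\]

\begin{lemma}\label{conv}
$F_\ep\to F$ as $\ep\to0$.
\end{lemma}

\begin{proof}
By (ii), each upper stage, independently of the past, carries $V$ above $c+\ep$ with probability
\[
p_\ep=\WW(\ep)/\WW(c+\ep)>0.
\]
So the mean number of lower stages begun before $T_\ep$ is at most $1/p_\ep$. Since $X$ and $Y$ leave bounded intervals in finite time, this also shows that $T_\ep<\infty$ almost surely.

By \eqref{V},
\[
L_\ep=\int_0^{T_\ep}\ind_{\{V_t<0\}}\ud t+R_\ep,
\]
where $R_\ep$ is the time before $T_\ep$ that $V$ spends in $[0,\ep]$ during lower stages. In (iii) with $[\alpha,\beta]=[a,\ep]$, we have $r(x,y)\le W(\ep)$ for $y\in[0,\ep]$. Hence a lower stage contributes at most $\ep W(\ep)$ to $R_\ep$ in the mean, whatever its starting point. By \eqref{zero},
\[
\e[R_\ep]\le\frac{\ep W(\ep)}{p_\ep}=\frac{\ep}{\WW(\ep)}\,W(\ep)\,\WW(c+\ep)\longrightarrow\frac{\sigma^2}{2}W(0)\WW(c)=0.
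\]

The rest follows path by path from Lemma \ref{sandwich}. If $U_t\in[a,c]$, then $V_t\in[a,c+\ep]$, so $\rho\le T_\ep<\infty$. If $U_t\notin[a,c]$, then $V_t\notin[a,c+\ep]$ for all small $\ep$, so $\limsup T_\ep\le t$. Taking the infimum over such $t$ gives $T_\ep\to\rho$. Moreover $\ind_{\{V_t<0\}}\to\ind_{\{U_t<0\}}$ for every $t$, because $V_t\to U_t$ and $V_t\ge U_t$. By bounded convergence,
\[
\int_0^{T_\ep}\ind_{\{V_t<0\}}\ud t\longrightarrow\int_0^\rho\ind_{\{U_t<0\}}\ud t\qquad\text{almost surely.}
\]
Thus $L_\ep$ tends to the same limit in probability, and $F_\ep\to F$.
\end{proof}

\section{Proof of Theorem \ref{main}: the renewal equation}\label{renew}

Suppose that a lower stage starts at $z\le0$. Either $V$ passes below $a$ first, and the count $L_\ep$ stops, or $V$ reaches $\ep$ first and begins afresh. By (ii), the Laplace transform of the time still to be counted is
\begin{align}
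g_\ep(z)&=\e_z\big[\ee^{-\theta\tau_a^-};\tau_a^-<\tau_\ep^+\big]+F_\ep\,\e_z\big[\ee^{-\theta\tau_\ep^+};\tau_\ep^+<\tau_a^-\big]\notag\\
&=Z^{(\theta)}(z-a)+k_\ep W^{(\theta)}(z-a),\qquad\text{where}\quad k_\ep=\frac{F_\ep-Z^{(\theta)}(\ep-a)}{W^{(\theta)}(\ep-a)}.\label{g}
\end{align}
This includes the case $z<a$, in which $g_\ep(z)=1$. We use \eqref{g} to define $g_\ep$ on all of $\R$, so that $g_\ep(\ep)=F_\ep$. Conditioning on the first upper stage gives the renewal equation
\[
g_\ep(\ep)=p_\ep+\e_\ep\big[g_\ep(Y_{\kappa_0^-});\ \kappa_0^-<\kappa_{c+\ep}^+\big].
\]
The event on the right has probability $1-p_\ep$. Subtracting $g_\ep(0)$ from both sides, we get
\[
g_\ep(\ep)-g_\ep(0)=p_\ep\big(1-g_\ep(0)\big)+\e_\ep\big[g_\ep(Y_{\kappa_0^-})-g_\ep(0);\ \kappa_0^-<\kappa_{c+\ep}^+\big].
\]
Paths that creep across $0$ now contribute nothing, so the expectation is given by (iii), applied to $Y$ on $[0,c+\ep]$. After division by $\WW(\ep)$,
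\begin{equation}\label{renewal}
\frac{\ep}{\WW(\ep)}\cdot\frac{g_\ep(\ep)-g_\ep(0)}{\ep}=\frac{1-g_\ep(0)}{\WW(c+\ep)}+\int h_\ep(y)\big(g_\ep(z)-g_\ep(0)\big)\ud\mu,
\end{equation}
where
\[
h_\ep(y)=\frac{\WW(c+\ep-y)}{\WW(c+\ep)}-\frac{\WW(\ep-y)}{\WW(\ep)}.
\]

We let $\ep\to0$ in \eqref{renewal}. For $y>0$ we have $|h_\ep(y)|\le\ind_{\{y\le c+1\}}$ and $h_\ep(y)\to h(y):=\WW(c-y)/\WW(c)$. The function $g_\ep$ depends on $\ep$ only through the number $k_\ep$, which converges by Lemma \ref{conv}. Its limit is $g=A+Fw$, where
\[
w(z)=\frac{W^{(\theta)}(z-a)}{W^{(\theta)}(-a)},\qquad A(z)=Z^{(\theta)}(z-a)-Z^{(\theta)}(-a)\,w(z),
\]
and in particular $g(0)=F$. The two fixed functions $Z^{(\theta)}(\cdot-a)$ and $W^{(\theta)}(\cdot-a)$ in \eqref{g} are bounded on $(-\infty,0]$ and, by (i), have finite one-sided derivatives at $0$. It follows that $(g_\ep(\ep)-g_\ep(0))/\ep$ tends to the right derivative of $g$ at $0$, and that
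\[
|g_\ep(z)-g_\ep(0)|\le K(1\wedge|z|),\qquad z<0,
\]
with $K$ independent of $\ep$. For the same reason $|A|$ and $1-w$ obey a bound of this form. A jump of size $x$ from $y>0$ to $z<0$ has $y<|x|$ and $|z|<|x|$, so
\[
\int\ind_{\{y\le c+1\}}(1\wedge|z|)\,\ud\mu\le\int_{(-\infty,0)}\big((c+1)\wedge|x|\big)\big(1\wedge|x|\big)\Pi(\ud x)<\infty.
\]
By dominated convergence and \eqref{zero}, the limit of \eqref{renewal} is therefore
\[
\frac{\sigma^2}{2}\,g'(0)=\frac{1-F}{\WW(c)}+\int h(y)\big(g(z)-F\big)\ud\mu.
\]

This equation is linear in $F$. Since $g=A+Fw$ and $\sigma^2A'(0)=-\sigma^2\mathcal C$, it reads
\begin{equation}\label{linear}
F\bigg[\frac1{\WW(c)}+\frac{\sigma^2}{2}w'(0)+\int h(y)\big(1-w(z)\big)\ud\mu\bigg]=\frac1{\WW(c)}+\frac{\sigma^2}{2}\mathcal C+\int h(y)A(z)\,\ud\mu.
\end{equation}
The bracket is finite and at least $1/\WW(c)>0$. Scale functions vanish on $(-\infty,0)$, so outside the $\mu$-null set $\{y=c\}\cup\{z=a\}$ we have
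\[
\mathcal A(y,z)=h(y)A(z),\qquad\mathcal B(y,z)=\ee^{-\varphi(0)y}-h(y)w(z).
\]
Hence the right side of \eqref{linear} is the numerator in \eqref{identity}. Finally, (iv) for $Y$ at $x=c$, divided by $\WW(c)$, states that
\[
\frac1{\WW(c)}=(\psi'(0+)-\delta)^++\frac{\sigma^2}{2}\bigg(\frac{\WW'(c)}{\WW(c)}-\varphi(0)\bigg)+\int\big(\ee^{-\varphi(0)y}-h(y)\big)\ud\mu.
\]
Substituting this into the bracket in \eqref{linear} turns the bracket into the denominator in \eqref{identity}, and the theorem is proved.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Be} R. Bekker. Queues with L\'evy input and hysteretic control. \emph{Queueing Syst.} \textbf{63} (2009), 281--299.

\bibitem{DW} A. Dassios and S. Wu. Perturbed Brownian motion and its application to Parisian option pricing. \emph{Finance Stoch.} \textbf{14} (2010), 473--494.

\bibitem{KKR} A. Kuznetsov, A.E. Kyprianou and V. Rivero. The theory of scale functions for spectrally negative L\'evy processes. In \emph{L\'evy Matters II}, Lecture Notes in Math. 2061, Springer (2012), 97--186.

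\bibitem{K} A.E. Kyprianou. \emph{Introductory Lectures on Fluctuations of L\'evy Processes with Applications.} Springer, 2006.

\bibitem{KL} A.E. Kyprianou and R.L. Loeffen. Refracted L\'evy processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{46} (2010), 24--44.

\bibitem{KPP} A.E. Kyprianou, J.C. Pardo and J.L. P\'erez. Occupation times of refracted L\'evy processes. arXiv:1205.0756 (2012); \emph{J. Theoret. Probab.} \textbf{27} (2014), 1292--1315. Our comments refer to the arXiv text only.

\bibitem{LRZ} D. Landriault, J.-F. Renaud and X. Zhou. Occupation times of spectrally negative L\'evy processes with applications. \emph{Stochastic Process. Appl.} \textbf{121} (2011), 2629--2641.

\bibitem{LZ} B. Li and X. Zhou. On weighted occupation times for refracted spectrally negative L\'evy processes. arXiv:1703.05952 (2017).

\bibitem{N} K. Noba. Approximation and duality problems of refracted processes. arXiv:1806.05433 (2018).

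\bibitem{NY} K. Noba and K. Yano. Generalized refracted L\'evy process and its application to exit problem. arXiv:1608.05359 (2016).

\bibitem{R} J.-F. Renaud. On the time spent in the red by a refracted L\'evy risk process. \emph{J. Appl. Probab.} \textbf{51} (2014), 1171--1188.

\bibitem{SW} R.J. Samanta and A.R. Watson. Long-term behaviour of refracted L\'evy processes in a half-line. arXiv:2609.29326 (2026).

\end{thebibliography}

\end{document}
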